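\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Af}{\mathbb A}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\begin{document}
\title{Permutations of Galois Rings with Bounded Differential Uniformity and Square-Root Linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inversion in a finite field of order $N$ has differential uniformity at most $4$ and linearity $O(\sqrt N)$. Over a Galois ring that is not a field, no polynomial comes close to either bound as the residue field grows. We prove that permutations of this quality exist nevertheless. For every finite abelian $p$-group $A$ there is a constant $C$ such that every power $A^m$ has a permutation with differential uniformity at most $C$ and linearity at most $C|A|^{m/2}$. This covers the Galois rings $\GR(p^k,m)$ of any fixed characteristic, and both bounds are optimal up to the constant. For the differential uniformity alone one can take $C=(30k)^{2k}p^{k(k-1)}$, where $|A|=p^k$. For large $m$ the permutations consist of one layer of field inversions placed between two triangular maps in Witt coordinates. A separate argument gives a bound on the differential uniformity that depends only on $m$. The constants are large, and we do not obtain almost perfect nonlinear permutations.
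\end{abstract}

\section{Introduction}

An S-box on a finite abelian group of order $N$ is judged by its differential uniformity $\Delta$ and its linearity $\Lambda$ (Section~\ref{sec:def}). Every permutation has $\Delta\ge2$ and $\Lambda\ge\sqrt N$. On a finite field, inversion meets both bounds up to a constant factor~\cite{Nyberg}.

Multiparty computation and zero-knowledge protocols have created a demand for S-boxes over the Galois rings $\GR(p^k,m)$, with additive group $(\Z/p^k)^m$. Polynomials perform badly there. R{\o}njom and Sandrib~\cite[Theorem~3]{RS} showed that a permutation polynomial of $\GR(2^k,m)$, $k\ge2$, has $\Delta\ge2\cdot2^{m(k-1)}$. Fukui~\cite{F1} showed that for odd $m\ge5$ every quadratic almost perfect nonlinear (APN) permutation of the residue field has a linear equivalent whose lifts attain this value. Even these optimal lifts have $\Delta$ exponential in $m$. One would like to know whether the fault lies with polynomials or with the ring.

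\begin{quote}
\emph{Do the Galois rings of a given characteristic have permutations that are as good as field inversion, up to constants independent of the degree?}
\end{quote}

We show that they do, in every characteristic.

\subsection{Main result}

\begin{mainthm}
Let $p$ be a prime and $A$ an abelian group of order $p^k$, $k\ge1$.
\begin{enumerate}
\item[(a)] For every $m\ge1$, the group $A^m$ has a permutation $P$ with
\[\Delta(P)\le(30k)^{2k}p^{k(k-1)}.\]
\item[(b)] There is a constant $C=C(A)$ such that, for every $m\ge1$, the group $A^m$ has a permutation $P$ with
\[\Delta(P)\le C\qquad\text{and}\qquad\Lambda(P)\le C\,|A|^{m/2}.\]
\end{enumerate}
\end{mainthm}

\begin{corollary}\label{cor:ring}
Fix $p^k$ and put $N=p^{km}$. As $m\to\infty$, the ring $\GR(p^k,m)$ has permutations with $\Delta=O(1)$ and $\Lambda=O(N^{1/2})$. Every polynomial map of the ring has $\Delta\ge N^{1-1/k}$ and $\Lambda\ge N^{1-1/(2k)}$.
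\end{corollary}

When the degree is fixed and the characteristic grows, a short argument of a different kind applies (Proposition~\ref{prop:degree}). The two results together give the following.

\begin{corollary}\label{cor:either}
The least differential uniformity of a permutation of $\GR(p^k,m)$ is bounded by a function of $\min(p^k,m)$.
\end{corollary}

The Main Theorem also yields generalized Sidon sets of the largest possible order of magnitude.

\begin{corollary}\label{cor:sidon}
The group $A^{2m}$ contains a set $S$ of size $|A|^m$ such that every nonzero element is a difference of two elements of $S$ in at most $C$ ways, and every nontrivial character sum over $S$ has absolute value at most $C\sqrt{|S|}$.
\end{corollary}

These results settle orders of magnitude only. They do not give $\Delta=2$, nor one constant for all Galois rings. The constant in (a) is far too large to guide the design of a cipher, and we have not computed the one in (b).

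\subsection{Method}

Witt coordinates identify $A^m$ with $\F_q^k$, $q=p^m$. Addition becomes coordinatewise addition with polynomial carries whose degrees do not depend on $m$. We take $P=V\circ J\circ U^{-1}$, where $J$ is a layer of $k$ inversions conjugated by a Vandermonde matrix and $U,V$ are triangular polynomial maps.

\emph{Differentials} (Sections~\ref{sec:inv} and~\ref{sec:generic}). By B\'ezout's inequality it suffices that every equation $P(x+a)-P(x)=b$ with $a\ne0$ has finitely many solutions over the algebraic closure. Suppose one has a curve of solutions. The first few digits of the equation then force some ordinary, carry-free differences of $J$ to be constant on the curve, and the inversion layer controls these. Each later digit imposes independent conditions on the coefficients of $U$ and $V$ at different points of the curve. The two counts add up to the full number of equations, so $5k$ points of the curve impose too many conditions for generic coefficients.

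\emph{Character sums} (Section~\ref{sec:char}). We add high powers of single variables to $U$ and $V$, which does not affect the argument above. A Fourier transform reduces the inversion layer to products of Kloosterman sums. The high powers then let us sum over the digits that produce carries, one variable at a time, without loss.

\subsection{Relation to previous work}

Table~\ref{tab} lists the nearest results known to us. The closest is that of Fukui~\cite{F2}, who gave explicit permutations of $(\Z/4)^m$ with $\Delta\le36$ for all $m$. They too are defined on the digits of ring elements, and in that case the constant is much better than ours. To our knowledge, a bound independent of $m$ is new in every characteristic $p^k\ne4$ with $k\ge2$, and the simultaneous bound on $\Lambda$ is new for all $k\ge2$.

\begin{table}[h]\centering\small
\caption{Permutations of groups of order $N$.}\label{tab}
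\begin{tabular}{@{}lll@{}}
\toprule
Source & Setting & Conclusion\\
\midrule
\cite{Nyberg} & finite field, inversion & $\Delta\le4$, $\Lambda=O(\sqrt N)$\\
\cite{HO}; Lemma~\ref{lem:random} & random permutation & $\Delta=O(\log N)$\\
\cite{RS,F1} & permutation polynomials of $\GR(2^k,m)$ & $\Delta\ge2N^{1-1/k}$, attained for odd $m\ge5$\\
\cite{RS} & $\GR(4,2)$ & APN permutations classified\\
\cite{F2} & $\GR(4,m)$, all $m$ & $\Delta\le36$\\
this paper & $\GR(p^k,m)$, any fixed $p^k$, all $m$ & $\Delta=O(1)$, $\Lambda=O(\sqrt N)$\\
\bottomrule
\end{tabular}
\end{table}

Several ideas are borrowed. Excluding positive-dimensional solution sets by interpolation at many points is the principle of the random algebraic method~\cite{BBK,Bukh}. Parallel inversions with a maximum distance separable mixing layer go back to SHARK~\cite{SHARK}, and triangular maps on digits are the T-functions of~\cite{KS}. Character sums over Galois rings were bounded through Witt vectors in~\cite{KHC}. Removing top cohomology by a twist of large slope is a standard device~\cite{Katz}. What is new here is a family of \emph{bijections} for which the interpolation argument can be completed in the presence of carries, together with a character-sum bound that holds for every member and every character.

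\subsection{Organization}

Section~\ref{sec:def} fixes notation and defines the permutations. Sections~\ref{sec:inv} and~\ref{sec:generic} bound $\Delta$, and Section~\ref{sec:char} bounds $\Lambda$. Section~\ref{sec:proof} proves the Main Theorem; part (a) does not use Section~\ref{sec:char}. Section~\ref{sec:degree} treats fixed degree, and Section~\ref{sec:cons} proves the corollaries. No proof depends on machine computation.

\section{Definitions and notation}\label{sec:def}

\subsection{Maps of a finite abelian group}

For a map $P$ of a finite abelian group of order $N\ge2$ to itself, put
\[\Delta(P)=\max_{a\ne0,\ b}\#\{x:P(x+a)-P(x)=b\},\qquad
\Lambda(P)=\max_{\chi,\ \chi'\ne1}\Bigl|\sum_x\chi(x)\chi'(P(x))\Bigr|,\]
where $\chi,\chi'$ are characters. Parseval's identity gives $\Lambda\ge\sqrt N$. If $P$ is a permutation, the value $b=0$ does not occur, so $\Delta\ge2$; also, the sum vanishes when exactly one of $\chi,\chi'$ is trivial.

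On a field let $\iota(w)=w^{-1}$ for $w\ne0$ and $\iota(0)=0$. For $\delta\ne0$ and any $\varepsilon$,
\begin{equation}\label{eq:inv}
\#\{w:\iota(w+\delta)-\iota(w)=\varepsilon\}\le4,
\end{equation}
since a solution other than $0$ and $-\delta$ satisfies $\varepsilon w(w+\delta)=-\delta$. Together with Weil's bound for Kloosterman sums, this proves the Main Theorem for $k=1$. In the construction below we assume $k\ge2$.

\subsection{Galois rings and Witt coordinates}

Let $q=p^m$ and $K=\F_q$, and let $\Omega$ be an algebraic closure of $K$. For a vector $x$ write $x_{<i}=(x_0,\dots,x_{i-1})$ and $x_{\le i}=(x_0,\dots,x_i)$.

The ring $W_n(K)$ of Witt vectors of length $n$ is $\GR(p^n,m)$~\cite[Ch.~II, \S6]{Serre}. Write $A=\bigoplus_\nu\Z/p^{k_\nu}$ and put $G=\prod_\nu W_{k_\nu}$. This is a commutative algebraic group over $\F_p$, independent of $m$, with $G(K)\cong A^m$. Concatenating Witt coordinates identifies $G$ with affine space $\Af^k$. Its addition $\oplus$ has the form
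\begin{equation}\label{eq:law}
(x\oplus a)_i=x_i+a_i+c_i(x_{<i},a_{<i}),\qquad c_i(x_{<i},0)=0,\qquad\deg c_i\le p^i,
\end{equation}
for $0\le i<k$, where the carries $c_i$ are polynomials over $\F_p$. Up to Section~\ref{sec:char}, $+$ and $-$ are coordinatewise.

\subsection{The permutations}

Assume $q\ge k$ and choose distinct $\tau_1,\dots,\tau_k\in K$. For $w\in\Omega^k$ put $v_l=\iota(w_l)$ and
\[z_i=\sum_{l=1}^k\tau_l^{\,i}w_l,\qquad u_i=\sum_{l=1}^k\tau_l^{\,i}v_l\qquad(0\le i<k).\]
The map $J:z\mapsto u$ is a permutation of both $\Omega^k$ and $K^k$. We use the following property of the Vandermonde matrix $(\tau_l^{\,i})$.
\begin{enumerate}
\item[(V)] The submatrix formed by the first $r$ rows and any $s$ columns has rank $\min(r,s)$.
\end{enumerate}
The graph $\Gamma$ of $\iota$ is the union of the conic $wv=1$ and the origin, so it is closed in $\Af^2$. We identify $w$ with the point $(w_l,v_l)_l$ of $\Gamma^k$. Then $z$ and $u$ are linear functions on $\Gamma^k$. For a second point $w'$ we write $v',z',u'$.

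Put $D=10k$. For $1\le i<k$ fix polynomials $g_i^0,h_i^0$ over $\F_p$ in $i$ variables, and fix an integer $d\ge D$ that bounds their degrees. Let $\Theta$ be the affine space of tuples $\theta=(\tilde g_i,\tilde h_i)_{1\le i<k}$, where $\tilde g_i,\tilde h_i$ are polynomials of degree at most $D$ in $i$ variables, and put $L=\dim\Theta$. With $g_i=g_i^0+\tilde g_i$, $h_i=h_i^0+\tilde h_i$ and $g_0=h_0=0$, define
\[U(z)_i=z_i+g_i(z_{<i}),\qquad V(u)_i=u_i+h_i(u_{<i}),\qquad P_\theta=V\circ J\circ U^{-1}.\]
For $\theta\in\Theta(K)$, the map $P_\theta$ is a permutation of $G(K)$.

The solutions of $P_\theta(x\oplus a)=P_\theta(x)\oplus b$ in $G(\Omega)$ correspond to the points of the closed set $Z(\theta,a,b)\subseteq\Gamma^k\times\Gamma^k$ defined by
\begin{equation}\label{eq:Z}
U(z')=U(z)\oplus a,\qquad V(u')=V(u)\oplus b.
\end{equation}
Coordinate $i$ of the first equation reads
\begin{equation}\label{eq:digit}
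(z_i'-z_i)+g_i(z'_{<i})-g_i(z_{<i})=a_i+c_i\bigl(U(z)_{<i},a_{<i}\bigr).
\end{equation}
Its right side involves $g_1,\dots,g_{i-1}$ but not $g_i$.

\begin{definition}
A parameter $\theta\in\Theta(\Omega)$ is \emph{good} if $Z(\theta,a,b)$ is finite for all $a,b\in\Omega^k$ with $a\ne0$, and \emph{bad} otherwise.
\end{definition}

\subsection{Degrees}

The degree of a closed subset of affine space over $\Omega$ is the sum of the degrees of all its irreducible components. Thus $\deg\Gamma=3$. We use three standard facts (\cite{Heintz} for the first two, \cite{LR} for the third).
\begin{enumerate}
\item[(D1)] The degrees of $X\cap X'$ and $X\times X'$ are at most $\deg X\cdot\deg X'$.
\item[(D2)] The closure of a linear projection of $X$ has degree at most $\deg X$.
\item[(D3)] $X$ has at most $q^{\dim X}\deg X$ points with coordinates in $K$.
\end{enumerate}

\begin{lemma}\label{lem:bezout}
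If $\theta\in\Theta(K)$ is good, then $\Delta(P_\theta)\le(3d)^{2k}p^{k(k-1)}$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:digit} and its output analogue have degree at most $dp^i$. By (D1), a finite $Z(\theta,a,b)$ has at most $3^{2k}\prod_{i<k}(dp^i)^2$ points.
\end{proof}

\section{The inversion layer}\label{sec:inv}

This section concerns $J$ alone; no carries appear.

\begin{definition}
Let $0\le r,r'<k$. A \emph{constraint of level $(r,r')$} on a pair $(w,w')\in\Gamma^k\times\Gamma^k$ consists of equations
\[(z'-z)_{\le r}=\alpha,\qquad(u'-u)_{\le r'}=\beta,\]
with constant vectors $\alpha\ne0$ and $\beta$. If $\alpha_{<r}\ne0$, it also includes an equation $z_{<r}=\zeta$ with $\zeta$ constant.
\end{definition}

A constraint depends on at most $(r+1)+(r'+1)+r\le3k-1$ scalars.

\begin{lemma}[dimension of a constraint]\label{lem:dim}
The pairs satisfying a constraint of level $(r,r')$ form a set of dimension at most
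\[\kappa=(k-1-r)+(k-1-r').\]
\end{lemma}
\begin{proof}
It suffices to treat the pairs with a given support $I=\{l:w_l\ne w_l'\}$. Put $s=|I|$; then $s\ge1$ because $\alpha\ne0$. The vectors $\delta=w'-w$ and $\varepsilon=v'-v$ are supported on $I$. By (V), the constraint confines $\delta$ to an affine space of dimension at most $(s-r-1)^+$, and $\varepsilon$ to one of dimension at most $(s-r'-1)^+$, where $n^+=\max(n,0)$. By \eqref{eq:inv}, each choice of $\delta,\varepsilon$ leaves finitely many possibilities for $(w_l,w_l')_{l\in I}$. The coordinates outside $I$ contribute at most $k-s$. So the dimension is at most
\[(s-r-1)^++(s-r'-1)^++k-s.\]
If $s>r$ and $s>r'$, this equals $k+s-2-r-r'\le\kappa$. If exactly one of these inequalities holds, it equals $k-1-r$ or $k-1-r'$, which is at most $\kappa$.

Suppose that $s\le r$ and $s\le r'$. Then there are only finitely many $(w_l,w_l')_{l\in I}$. Since $\delta\ne0$ and $s\le r$, (V) gives $\alpha_{<r}\ne0$, so the constraint includes $z_{<r}=\zeta$. By (V) again, this confines $(w_l)_{l\notin I}$ to dimension at most $(k-s-r)^+\le k-1-r\le\kappa$.
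\end{proof}

\section{Generic triangular layers}\label{sec:generic}

\begin{lemma}[curves of solutions]\label{lem:curve}
Let $a\ne0$ and let $X\subseteq Z(\theta,a,b)$ be an irreducible curve. There is a constraint, of some level $(r,r')$ and with $\beta\ne0$, that holds on all of $X$, and such that neither $z_{\le r}$ nor $u_{\le r'}$ is constant on $X$.
\end{lemma}
\begin{proof}
Let $j$ be the least index with $a_j\ne0$. The carry in \eqref{eq:digit} vanishes for $i\le j$. By induction on $i$, we get $z'_{<j}=z_{<j}$ and $z_j'-z_j=a_j$ on $X$.

By \eqref{eq:Z}, $z$ determines the pair $(w,w')$, so $z$ is not constant on $X$. Let $j_1$ be the least index such that $z_{j_1}$ is not constant, and put $r=\max(j,j_1)$. Then $z_{\le r}$ is not constant.

If $r=j$, then $(z'-z)_{\le r}=(0,\dots,0,a_j)$, as required. If $r=j_1>j$, then $z_{<r}$ is constant. By \eqref{eq:digit} for $i<r$, so is $z'_{<r}$, and then \eqref{eq:digit} for $i=r$ shows that $z_r'-z_r$ is constant. The constant vector $(z'-z)_{\le r}$ has the nonzero entry $a_j$.

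Since $P_\theta$ is injective, $b\ne0$. The same argument applied to $V$, $u$ and $b$ gives $r'$ and $\beta\ne0$.
\end{proof}

\begin{theorem}[generic finiteness]\label{thm:generic}
The bad parameters lie in a closed subset of $\Theta$ of dimension at most $L-1$.
\end{theorem}
\begin{proof}
Put $t=5k$ and fix a level $(r,r')$. Let $T$ be the constructible set of $t$-tuples of pairs $(w^{(s)},w'^{(s)})$, $1\le s\le t$, such that:
\begin{enumerate}
\item[(i)] all $t$ pairs satisfy one common constraint of level $(r,r')$;
\item[(ii)] the $2t$ vectors $z^{(s)}_{\le r},z'^{(s)}_{\le r}$ are distinct, and so are the $2t$ vectors $u^{(s)}_{\le r'},u'^{(s)}_{\le r'}$.
\end{enumerate}
By Lemma~\ref{lem:dim}, $\dim T\le3k-1+t\kappa$. Let $\mathcal I_{r,r'}\subseteq\Theta\times\Af^{2k}\times T$ be the set of $(\theta,a,b,\text{tuple})$ for which all $t$ pairs lie in $Z(\theta,a,b)$.

Fix $a$, $b$ and a tuple in $T$, and choose $\tilde g_1,\tilde g_2,\dots$ in turn. Let $i>r$. Once $\tilde g_1,\dots,\tilde g_{i-1}$ are chosen, \eqref{eq:digit} prescribes the $t$ values
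\[\tilde g_i\bigl(z'^{(s)}_{<i}\bigr)-\tilde g_i\bigl(z^{(s)}_{<i}\bigr),\qquad1\le s\le t.\]
By (ii), the $2t$ arguments are distinct. Polynomials of degree at most $D\ge2t-1$ take arbitrary values at $2t$ distinct points, so these are $t$ independent affine conditions on $\tilde g_i$. The same holds for $\tilde h_i$ with $i>r'$. The admissible $\theta$ therefore form a set of dimension at most $L-t\kappa$, and
\[\dim\mathcal I_{r,r'}\le(3k-1+t\kappa)+2k+(L-t\kappa)=L+t-1.\]
Consequently, the $\theta$ over which some $\mathcal I_{r,r'}$ has a fibre of dimension at least $t$ form a constructible set of dimension at most $L-1$.

Every bad $\theta$ lies in this set. Indeed, take an irreducible curve $X\subseteq Z(\theta,a,b)$ with $a\ne0$, and let $(r,r')$ be given by Lemma~\ref{lem:curve}. All points of $X^t$ satisfy (i). Each inequality in (ii) defines a nonempty open subset of $X^t$, because $z_{\le r}$ and $u_{\le r'}$ are not constant and $\alpha,\beta\ne0$. Since $X^t$ is irreducible, $X^t\cap T$ has dimension $t$, and it lies in the fibre over $\theta$.
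\end{proof}

\begin{theorem}[proportion of good parameters]\label{thm:count}
At most $Hq^{L-1}$ points of $\Theta(K)$ are bad, where
\[H=H(d)=k\bigl((3d+3)^{2k}p^{k(k-1)}\bigr)^{2k+1}.\]
In particular, a good $\theta\in\Theta(K)$ exists if $q>H$.
\end{theorem}
\begin{proof}
For $1\le l\le k$ and $\gamma\in\Omega^{2k+1}$, let $B_{l,\gamma}$ be the set of $\theta$ for which there are $a\ne0$ and $b$ such that $w_l$ takes each of the values $\gamma_1,\dots,\gamma_{2k+1}$ on $Z(\theta,a,b)$.

For a good $\theta$, the $\gamma$ with $\theta\in B_{l,\gamma}$ form a set of dimension at most $2k$, since each $(a,b)$ accounts for finitely many. With Theorem~\ref{thm:generic}, the constructible set $\{(\theta,\gamma):\theta\in B_{l,\gamma}\}$ has dimension at most $L+2k$. Hence $\dim B_{l,\gamma}\le L-1$ for all $l$ and all $\gamma$ in a dense open set.

For a bad $\theta$, some $w_l$ is not constant on a curve of solutions, and so omits only finitely many values there. As $\Theta(K)$ is finite, we can choose $\gamma$ in the dense open set so that every bad point of $\Theta(K)$ lies in $\bigcup_lB_{l,\gamma}$.

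Consider the closed subset of $\Theta\times\Af^{2k}\times(\Gamma^{2k})^{2k+1}$ on which each of the $2k+1$ pairs satisfies \eqref{eq:Z} and $w_l^{(s)}=\gamma_s$. As a polynomial in all the variables, \eqref{eq:digit} has degree at most $(d+1)p^i$. By (D1), this closed set has degree at most $H/k$. The set $B_{l,\gamma}$ is the projection of its open part $a\ne0$, so by (D2) its closure has degree at most $H/k$. Now apply (D3) and sum over $l$.
\end{proof}

\section{Character sums}\label{sec:char}

We now choose the fixed parts of the triangular maps:
\begin{equation}\label{eq:fixed}
g_i^0=\sum_{s<i}z_s^{\,d_{i,s}},\qquad h_i^0=\sum_{s<i}u_s^{\,d'_{i,s}}.
\end{equation}

\begin{theorem}\label{thm:lin}
There are exponents $d_{i,s},d'_{i,s}$ and a constant $C_1$, all depending only on $A$, such that
\[\Lambda(P_\theta)\le C_1q^{k/2}\]
for every $q=p^m\ge k$, all distinct $\tau_1,\dots,\tau_k\in K$ and every $\theta\in\Theta(K)$.
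\end{theorem}

\subsection{Cohomological facts}

We use constructible $\overline{\mathbb Q}_\ell$-sheaves and bounded complexes of them, $\ell\ne p$. Fix a nontrivial character $\psi$ of $\F_p$, and let $\cL_\psi(f)$ be the Artin--Schreier sheaf with trace function $\psi(\Tr f)$. A complex $\cC$ over $\Omega$ is \emph{semiperverse} if $\dim\operatorname{supp}\cH^{-s}(\cC)\le s$ for all $s\in\Z$; in particular $\cH^s(\cC)=0$ for $s>0$. Tensoring with a lisse sheaf of rank one preserves this property. We use the following results.
\begin{enumerate}
\item[(S1)] The functor $Rf_!$ preserves constructibility, commutes with base change, and satisfies the projection and K\"unneth formulas~\cite{SGA,WeilII}. In particular, compactly supported Betti numbers are bounded in an algebraic family.
\item[(S2)] For $\cF$ lisse on a dense open $O\subseteq\mathbb P^1$, one has $\chi_c(O,\cF)=\operatorname{rank}\cF\cdot\chi_c(O)-\sum_{x\notin O}\operatorname{Swan}_x\cF$. If $\lambda\ne0$, $p\nmid e$, and all slopes of $\cF$ at $\infty$ are less than $e$, then all slopes of $\cF\otimes\cL_\psi(\lambda x^e)$ at $\infty$ equal $e$~\cite[Chs.~1,~2]{Katz}.
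\item[(S3)] The Fourier transform $\mathrm{FT}(\cC)=R\mathrm{pr}_{2!}(\mathrm{pr}_1^*\cC\otimes\cL_\psi(x\cdot\xi))[n]$ on $\Af^n$ is an equivalence that is exact for the perverse $t$-structure~\cite[\S\S1.2,~1.3]{Laumon}. So $\cC$ is semiperverse if and only if $\mathrm{FT}(\cC)$ is.
\item[(S4)] If $\cF$ is lisse of rank one and of finite order on a variety $X$ over $K$, the sum of its trace function over $X(K)$ has absolute value at most $\sum_sq^{s/2}\dim H_c^s(X_\Omega,\cF)$ (the trace formula and~\cite[3.3.1]{WeilII}).
\end{enumerate}

\subsection{Two lemmas}

\begin{lemma}[the inversion layer]\label{lem:FT}
Let $0\le i,j<k$, $\lambda\ne0$, and let $\pi=(z_{<i},u_{<j}):\Gamma^k\to\Af^{i+j}$. Then
$\cC=R\pi_!\,\cL_\psi(\lambda z_i+\mu u_j)[k]$ is semiperverse.
\end{lemma}
\begin{proof}
Put $n=i+j$. For $(\xi,\eta)\in\Omega^i\times\Omega^j$, let $Q(T)=\lambda T^i+\sum_{s<i}\xi_sT^s$ and $\tilde Q(T)=\mu T^j+\sum_{s<j}\eta_sT^s$. By (S1), the stalk of $\mathrm{FT}(\cC)$ at $(\xi,\eta)$ is
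\[\Bigl(\bigotimes_{l=1}^kR\Gamma_c\bigl(\Gamma,\cL_\psi(Q(\tau_l)w+\tilde Q(\tau_l)v)\bigr)\Bigr)[k+n].\]
If $Q(\tau_l)\ne0$, the $l$-th sheaf is geometrically nontrivial on the conic, so its $H_c^2$ vanishes. Hence, for $\nu\ge1$, the sheaf $\cH^{\nu-n}(\mathrm{FT}(\cC))$ is supported where $Q$ vanishes at $\nu$ or more of the $\tau_l$. This locus is empty for $\nu>i$, since $\deg Q=i$. For $\nu\le i$ it has dimension $n-\nu$ by (V). In degrees at most $-n$ there is nothing to check. So $\mathrm{FT}(\cC)$ is semiperverse, and (S3) applies.
\end{proof}

\begin{lemma}[removing one variable]\label{lem:remove}
Let $Y$ be a variety over $\F_p$ and $\lambda$ an invertible function on $Y$. Let $\cC$ be a complex on $Y\times\Af^n$ whose restriction to $\{y\}\times\Af^n$ is semiperverse for every $y\in Y(\Omega)$. Let $x$ be a coordinate of $\Af^n$, and let $\rho:Y\times\Af^n\to Y\times\Af^{n-1}$ forget it. For every sufficiently large $e$ prime to $p$, the complex $R\rho_!(\cC\otimes\cL_\psi(\lambda x^e))$ is semiperverse on every $\{y\}\times\Af^{n-1}$.
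\end{lemma}
\begin{proof}
Partition $Y\times\Af^n$ into finitely many locally closed pieces on which all cohomology sheaves of $\cC$ are lisse. Each geometric fibre of $\rho$ is a line, and one piece meets it in a dense open set $O$. By (S1), the ranks and Euler characteristics in (S2) are bounded independently of the line. So there is $e_0$ bounding the Swan conductor at $\infty$, and hence every slope at $\infty$, of each cohomology sheaf on each such line.

Let $e>e_0$ be prime to $p$. Fix $y$ and put $\cF=\cH^{-s}(\cC_y)\otimes\cL_\psi(\lambda x^e)$. On every line, $\cF$ is totally wild at $\infty$ by (S2). It has no coinvariants, so $R^2\rho_!\cF=0$. The support of $R^0\rho_!\cF$ has dimension at most $s$. The sheaf $R^1\rho_!\cF$ is supported over the lines that meet $\operatorname{supp}\cF$ in an infinite set, so its support has dimension at most $s-1$. These two sheaves contribute to degrees $-s$ and $-(s-1)$ in the spectral sequence for $R\rho_!$, which proves the claim.
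\end{proof}

\subsection{Proof of Theorem~\ref{thm:lin}}

\emph{The top digit of a character.} The sets $G_i=\{x:x_{<i}=0\}$ are subgroups of $G$, and $x\mapsto x_i$ identifies $G_i(K)/G_{i+1}(K)$ with $K$. For a character $\chi\ne1$ of $G(K)$, let $i$ be the largest index such that $\chi$ is nontrivial on $G_i(K)$. By \eqref{eq:law}, every $x$ is the sum in $G$ of $(x_{<i},0)$ and an element of $G_i$ with $i$-th coordinate $x_i$. Thus
\[\chi(x)=\chi(x_{<i},0)\,\psi(\Tr\lambda x_i)\quad\text{for some }\lambda\in K^\times.\]
Define $j$ and $\mu$ in the same way for $\chi'\ne1$. As $P_\theta$ is a permutation, we only need to bound the sums with $\chi,\chi'\ne1$. These are
\begin{equation}\label{eq:sum}
\sum_{w\in\Gamma^k(K)}\chi\bigl(U(z)_{<i},0\bigr)\,\chi'\bigl(V(u)_{<j},0\bigr)\,
\psi\Bigl(\Tr\bigl[\lambda z_i+\mu u_j+\lambda g_i(z_{<i})+\mu h_j(u_{<j})\bigr]\Bigr).
\end{equation}

\emph{One family for all $q$.} Fix a faithful character $\psi_n$ of $W_n(\F_p)$. Every character of $W_n(K)$ is $x\mapsto\psi_n(\Tr(\omega x))$ for some $\omega\in W_n(K)$. The Lang torsor gives a lisse sheaf of rank one and finite order on $W_n$ with trace function $\psi_n(\Tr x)$~\cite[Sommes trig., \S1]{SGA}. Pull it back by multiplication and take the tensor product over the factors of $G$. The result is a lisse sheaf $\cL$ on $G\times G$ whose restrictions $\cL_\omega$, $\omega\in G(K)$, have all characters of $G(K)$ as their trace functions.

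Let $Y$ be the variety of tuples $(\tau,\theta,\omega,\omega',\lambda,\mu)$ with distinct $\tau_l$, $\theta\in\Theta$, $\omega,\omega'\in G$ and $\lambda\mu\ne0$. It is defined over $\F_p$ and depends on neither $q$ nor the exponents. Fix $(i,j)$. On $Y\times\Af^{i+j}$, with coordinates $(z_{<i},u_{<j})$, we have the complex $\cC$ of Lemma~\ref{lem:FT}, formed in the family, and the lisse sheaves
\[\mathcal A=\cL_\omega\bigl(U(z)_{<i},0\bigr)\otimes\cL_\psi(\lambda\tilde g_i),\qquad
\mathcal B=\cL_{\omega'}\bigl(V(u)_{<j},0\bigr)\otimes\cL_\psi(\mu\tilde h_j).\]
The complex $\cC$ involves none of the exponents. The sheaf $\mathcal A$ involves only those of $g_1^0,\dots,g_{i-1}^0$, and $\mathcal B$ only those of $h_1^0,\dots,h_{j-1}^0$.

\emph{Choice of the exponents.} We choose them one at a time, prime to $p$, in the order $g_1^0,h_1^0,g_2^0,h_2^0,\dots$, and within each polynomial by increasing $s$.

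Suppose $i\le j$. Start from $\cC\otimes\mathcal A$, which is semiperverse on each fibre by Lemma~\ref{lem:FT}. Remove $z_0,\dots,z_{i-1}$ in turn by Lemma~\ref{lem:remove}, with the twists $\cL_\psi(\lambda z_s^{d_{i,s}})$. Then tensor with $\mathcal B$ and remove $u_0,\dots,u_{j-1}$, with the twists $\cL_\psi(\mu u_s^{d'_{j,s}})$. If $i>j$, start from $\cC\otimes\mathcal B$, remove the $u_s$, then tensor with $\mathcal A$ and remove the $z_s$.

In both cases, the complex to which an exponent is applied involves only exponents chosen before it. As $(i,j)$ varies, each exponent is therefore subject to finitely many lower bounds, all determined by earlier choices. We take it large enough for all of them.

\emph{Conclusion.} Let $\cF$ be the lisse sheaf of rank one on $Y\times\Gamma^k$ obtained by tensoring $\cL_\psi(\lambda z_i+\mu u_j+\lambda g_i^0+\mu h_j^0)$ with the pullbacks of $\mathcal A$ and $\mathcal B$. For the appropriate $y\in Y(K)$, the trace function of $\cF_y$ is the summand of \eqref{eq:sum}. By the projection formula, the complex left after removing all variables has stalk $R\Gamma_c(\Gamma^k,\cF_y)[k]$ at $y$. This is semiperverse on a point, so $H_c^s(\Gamma^k,\cF_y)=0$ for $s>k$. By (S1), the sum of the Betti numbers is at most a constant $C_1$, for all $y$, $i$ and $j$. By (S4), the sum \eqref{eq:sum} has absolute value at most $C_1q^{k/2}$.\qed

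\section{Small residue fields and proof of the Main Theorem}\label{sec:proof}

When $q\le H$, the usual estimate for random permutations (compare~\cite{HO}) is enough.

\begin{lemma}\label{lem:random}
Every abelian group of order $N\ge2$ has a permutation with $\Delta\le6\log_2N+51$.
\end{lemma}
\begin{proof}
Put $s=\lceil2\log_2N\rceil+16$. We show that $\Delta<3s$ is attainable, and may assume $3s\le N$. Take $P$ uniformly at random, and fix $a\ne0$ and $b$. Among $3s$ solutions of $P(x+a)-P(x)=b$, there are $s$ whose pairs $\{x,x+a\}$ are disjoint. Any $s$ given disjoint pairs are all solutions with probability at most $(N-2s)^{-s}\le(3/N)^s$. So there are $3s$ or more solutions with probability at most $3^s/s!\le(3\mathrm e/s)^s\le2^{-s}\le N^{-2}$. There are fewer than $N^2$ choices of $(a,b)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We may assume $k\ge2$.

(a) Take $g_i^0=h_i^0=0$ and $d=10k$, and put $\Delta_0=(30k)^{2k}p^{k(k-1)}$. If $q>H$, then $q\ge k$, and Theorem~\ref{thm:count} and Lemma~\ref{lem:bezout} give $\Delta(P_\theta)\le\Delta_0$ for some $\theta\in\Theta(K)$.

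Let $q\le H$. Since $H\le\Delta_0^{4k+3}$, the order $N=q^k$ is at most $\Delta_0^{7k^2}$. Lemma~\ref{lem:random} gives a permutation with $\Delta\le42k^2\log_2\Delta_0+51$. This is less than $\Delta_0$, because $900k^2\le\sqrt{\Delta_0}$ and $\log_2\Delta_0\le\sqrt{\Delta_0}$.

(b) Take $g_i^0,h_i^0$ as in Theorem~\ref{thm:lin}, and let $d\ge10k$ bound their degrees. Then $d$ and $H=H(d)$ depend only on $A$. If $q>H$, a good $\theta\in\Theta(K)$ exists and satisfies
\[\Delta(P_\theta)\le(3d)^{2k}p^{k(k-1)},\qquad\Lambda(P_\theta)\le C_1q^{k/2}.\]
If $q\le H$, every permutation has $\Delta,\Lambda\le q^k\le H^k$. Take $C$ to be the largest of the three constants.
\end{proof}

\begin{remark}[sampling and evaluation]
A uniformly random $\theta\in\Theta(K)$ is good with probability at least $1-H/p^m$. For fixed $A$, the permutation $P_\theta$ is specified by $O(m)$ bits. In Witt coordinates, it and its inverse are evaluated with $k$ inversions and a bounded number of additions and multiplications in $\F_{p^m}$.
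\end{remark}

\section{Fixed degree and growing characteristic}\label{sec:degree}

The degrees of the carries in \eqref{eq:law} grow with the characteristic. For fixed $m$ we can instead transport inversion from a nearby field, and repair the few points that are left over.

\begin{proposition}\label{prop:degree}
For every $m\ge1$ and every sufficiently large integer $n$, the group $(\Z/n)^m$ has a permutation with $\Delta\le4^{m+1}+24m$.
\end{proposition}
\begin{proof}
For large $n$ there is a prime $\varpi$ with $n-n^{2/3}\le\varpi\le n$~\cite{BHP}. Put $N=n^m$, let $B=\{0,\dots,\varpi-1\}^m\subseteq(\Z/n)^m$, and let $E$ be its complement. Then $|E|\le mn^{-1/3}N\le N/4$.

Identify $B$ with $\F_{\varpi^m}$ through a basis, so that $\iota$ permutes $B$, and let $S_0$ be its graph. A difference modulo $n$ of two points of $B$ comes from at most $2^m$ integer vectors. By \eqref{eq:inv}, each $(a,b)$ with $a\ne0$ is a difference of points of $S_0$ in at most $4\cdot4^m$ ways.

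Process the elements $y\in E$ one at a time. At each step choose $x_y$ uniformly among the points of $B$ not chosen before, of which there are at least $N/2$. Add the two points $(y,\iota(x_y))$ and $(x_y,y)$. After the last step, delete all the points $(x_y,\iota(x_y))$. The result is the graph of a permutation.

Fix $a\ne0$ and $b$. Call a step \emph{harmful} if a new point differs by $\pm(a,b)$ from a point already present or from the other new point. Before the deletions, each first coordinate and each second coordinate occurs at most twice. Hence at most $4$ values of $x_y$ make the first new point harmful against an earlier point, at most $4$ do so for the second, and at most $2$ make the two new points differ by $\pm(a,b)$. So, whatever the earlier choices, a step is harmful with probability at most $20/N$. The probability of more than $6m$ harmful steps is at most
\[(20|E|/N)^{6m+1}\le(20m)^{6m+1}n^{-1/3}N^{-2}.\]
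For large $n$, some outcome therefore has at most $6m$ harmful steps for every $(a,b)$.

In the final graph, a pair with difference $(a,b)$ either lies in $S_0$ or contains a point added in a harmful step. Each point lies in at most two such pairs, so pairs of the second kind number at most $24m$.
\end{proof}

\section{Consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:ring}]
The first statement is part (b) of the Main Theorem for $A=\Z/p^k$. Let $f$ be a polynomial over $R=\GR(p^k,m)$. For nonzero $a\in p^{k-1}R$, the difference $f(x+a)-f(x)$ lies in $p^{k-1}R$, which has $q$ elements. So $\Delta(f)\ge q^{k-1}$. Characters of $R/pR$ give $q^{k-1}$ times the character sums of the residue map, and one of those has absolute value at least $\sqrt q$. So $\Lambda(f)\ge q^{k-1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:either}]
Fix a bound $M$. Part (a) of the Main Theorem covers the rings with $p^k\le M$. Proposition~\ref{prop:degree} covers all but finitely many of the rings with $m\le M$, and for the remaining ones $\Delta$ is at most the order of the ring.
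\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sidon}]
Let $S$ be the graph of the permutation in part (b). Elements $(0,b)$ with $b\ne0$ are not differences of points of $S$, and the sums with $\chi'=1$, $\chi\ne1$ vanish. All other counts and sums are bounded by $\Delta$ and $\Lambda$.
\end{proof}

\section{Concluding remarks}

In each fixed characteristic, the large differential uniformity of polynomials over Galois rings is a property of polynomials. The rings themselves have permutations that match field inversion up to a constant, in both differential uniformity and linearity. The following questions are left open.
\begin{itemize}
\item \emph{An absolute constant.} Is the least differential uniformity bounded over all Galois rings? By Corollary~\ref{cor:either}, a counterexample needs both $p^k$ and $m$ to be unbounded. For $(\Z/2^m)^m$ our bounds are weaker than that of a random permutation.
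\item \emph{APN permutations.} Can $\Delta=2$ be reached in $(\Z/8)^m$ for infinitely many $m$? B\'ezout's inequality for generic maps cannot give so small a value.
\item \emph{Several primes.} Does the Main Theorem hold for $A=\Z/6$? Our proof needs $A^m$ to be the group of points of a fixed algebraic group over a growing field.
\end{itemize}

\end{document}
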